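\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic completeness and the filtration equation]{Stochastic completeness, parabolicity\\ and the set of solutions of the filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every maximal monotone graph $\phi$ we determine the Riemannian manifolds on which bounded solutions of $u_t=\Delta\phi(u)$ are unique. Apart from trivial graphs, they are the stochastically complete manifolds if $\phi$ is continuous, and the parabolic ones if $\phi$ has a jump. For continuous $\phi$ we classify all bounded solutions by a trace at infinity, and we do the same for $\Delta W=\psi(W)$. We then remove boundedness: nonnegative distributional solutions of the fast diffusion equation $u_t=\Delta u^m$ with $L^1_{\rm loc}$ data are unique if and only if $\Delta W=W^{1/m}$ has no nontrivial nonnegative solution. Such uniqueness holds under Grigor'yan's volume condition, and appears to be new even in $\R^N$. It fails for sign-changing solutions, and it can fail on stochastically complete Cartan--Hadamard manifolds.
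\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected, noncompact Riemannian manifold without boundary, of dimension $N\ge2$ and possibly geodesically incomplete. It is \emph{stochastically complete} if its minimal heat semigroup satisfies $P_t1=1$. It is \emph{parabolic} if every bounded subharmonic function is constant or, equivalently, if there is no positive Green function. The second property implies the first, and $\R^3$ shows that it is strictly stronger; see \cite{Gr}.

Stochastic completeness is classically equivalent to uniqueness of bounded solutions of the heat equation, and to the absence of nontrivial bounded solutions of $\Delta v=v$. The nonlinear counterparts of these two problems are
\begin{equation}\label{par}
\begin{cases}
u_t=\Delta\phi(u)&\text{in } M\times(0,T),\\
u(\cdot,0)=u_0&\text{in } M,
\end{cases}
\end{equation}
where $T\in(0,+\infty]$ is fixed once and for all, and
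\begin{equation}\label{ell}
\Delta W=\psi(W)\qquad\text{in } M.
\end{equation}
Grillo, Ishige and Muratori \cite[Theorem 1.1]{GIM} proved that both equivalences survive, for nonnegative bounded solutions, when $\phi$ is concave, strictly increasing and $C^1$ off the origin, $\phi(0)=0$ and $\psi=\phi^{-1}$. The strongest result known to us is due to the same authors and Punzo \cite{GIMP}. For every continuous, nondecreasing, nonconstant $\phi:\R\to\R$ and every bounded $u_0$, problem \eqref{par} has one bounded solution if $M$ is stochastically complete, and infinitely many otherwise. A similar alternative holds for \eqref{ell}. Analogues on weighted graphs were obtained in \cite{SZ,BHSW}.

These results leave three questions open. What happens when $\phi$ is discontinuous, as in the Hele-Shaw problem? What is the set of all bounded solutions when uniqueness fails? Can boundedness be dropped for the fast diffusion equation, as the Euclidean theorem of Herrero and Pierre \cite{HP} suggests? We answer these questions here.

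\subsection{Statement of the main results}

Let $\mathfrak M$ be the class of maximal monotone graphs $\phi\subset\R^2$ other than horizontal and vertical lines, for which $u$ cannot depend on time. Either $\phi\in\mathfrak M$ is a continuous function on an open interval, or it has a \emph{jump}, that is, it contains a vertical segment. We call $u$ a solution of \eqref{par} if $u_t=\Delta w$ in distributions for some $w\in\phi(u)$; see Definition \ref{def}. The solution is \emph{bounded} if both $u$ and $w$ are. A measurable datum $u_0$ is \emph{admissible} if its values lie in a compact subinterval of the domain of $\phi$, which is necessary for a bounded solution to exist.

\begin{thm}\label{T1}
Let $\phi\in\mathfrak M$, and consider the property
\begin{center}
{\rm(U)} problem \eqref{par} has exactly one bounded solution $u$ for every admissible $u_0$.
\end{center}
\begin{enumerate}[(i)]
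\item If $\phi$ has no jump, {\rm(U)} holds if and only if $M$ is stochastically complete. When it fails, every admissible datum has infinitely many bounded solutions.
\item If $\phi$ has a jump, {\rm(U)} holds if and only if $M$ is parabolic.
\end{enumerate}
\end{thm}

Part (i) is essentially the theorem of \cite{GIMP}. We deduce it from a classification of the solutions. Put
\[
R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt,\qquad \rho=R_11,\qquad \omega=1-\rho,\qquad
\mathcal H=\{v\in L^\infty(M):\Delta v=v\}.
\]
Then $0\le\omega\in\mathcal H$, and $\omega\equiv0$ exactly when $M$ is stochastically complete. If $f$ and $\Delta f$ are bounded, we define the \emph{trace at infinity} of $f$ by
\[
\tr f=f-R_1(f-\Delta f)\in\mathcal H .
\]

\begin{thm}\label{T2}
\begin{enumerate}[(i)]
\item Let $\phi$ be continuous and nondecreasing on $[\alpha,\beta]$, with $\alpha<\beta$, and let $\alpha\le u_0\le\beta$. The formula
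\[
H(t)=\tr\int_0^t\phi(u(\cdot,s))\,ds
\]
defines a bijection from the solutions of \eqref{par} with $\alpha\le u\le\beta$ onto the curves $H:[0,T)\to\mathcal H$ such that
\begin{equation}\label{curves}
H(0)=0,\qquad \phi(\alpha)\,\omega\le\frac{H(t)-H(s)}{t-s}\le\phi(\beta)\,\omega\quad\text{for } 0\le s<t<T.
\end{equation}
\item Let $\psi$ be continuous and nondecreasing on $[0,b]$, with $\psi(0)=0$ and $\psi>0$ on $(0,b]$. Then $\tr$ is a bijection from the solutions of \eqref{ell} with $0\le W\le b$ onto $\{v\in\mathcal H:0\le v\le b\,\omega\}$.
\end{enumerate}
\end{thm}

The next statement is the parabolic--elliptic equivalence of \cite{GIM} in its model case, with no bound on data or solutions. Only local integrability is assumed.

\begin{thm}\label{T3}
Let $\phi(u)=u^m$ with $m\in(0,1)$. The following are equivalent.
\begin{enumerate}[(a)]
\item For every nonnegative $u_0\in L^1_{\rm loc}(M)$, problem \eqref{par} has at most one nonnegative solution.
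\item For $u_0\equiv0$, the only nonnegative solution of \eqref{par} is $u\equiv0$.
\item The only nonnegative solution of $\Delta W=W^{1/m}$ in $M$ is $W\equiv0$.
\end{enumerate}
\end{thm}

One would like to add stochastic completeness to this list, and to drop the sign condition. Neither is possible.

\begin{thm}\label{T4}
\begin{enumerate}[(i)]
\item Let $k:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. In every dimension $N\ge2$ there are a stochastically complete Cartan--Hadamard manifold $M$ and a point $o\in M$ such that, for every $m\in(0,1)$, the equation $\Delta W=W^{1/m}$ has a nontrivial solution with $0\le W\le k(d(\cdot,o))$.
\item Let $M=\R^N$ and $\phi(u)=|u|^{m-1}u$ with $m\in(0,1)$. Then \eqref{par} with $u_0\equiv0$ has a nonzero, sign-changing solution.
\end{enumerate}
\end{thm}

\begin{oss}\rm
The set \eqref{curves} is independent of $u_0$ and depends on $\phi$ only through two numbers. Thus, when $\phi(\alpha)<\phi(\beta)$, the solutions correspond one to one with those of a linear heat equation. Conditions at infinity were used earlier to construct solutions, for instance in \cite{GMP0} and, in integral form, in \cite{GIMP}. The point of Theorem \ref{T2} is that it accounts for every bounded solution on every manifold.
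\end{oss}

\begin{oss}\rm
Theorems \ref{T1}(ii) and \ref{T3} rest on a Kato inequality for locally integrable distributional solutions that are bounded below (Theorem \ref{kato}). It holds for every $\phi\in\mathfrak M$. Nevertheless, we obtain a necessary and sufficient condition for unbounded uniqueness only for the powers $u^m$. When $\phi$ has a jump, we do not decide uniqueness for each individual datum.
\end{oss}

Section \ref{fde} discusses fast diffusion and proves Theorem \ref{T4}. Section \ref{sol} defines and constructs solutions, and Section \ref{proofs} proves Theorems \ref{T1}--\ref{T3}. Appendix \ref{appA} contains the comparison principles, and Appendix \ref{appB} a volume criterion for Theorem \ref{T3}. We fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by smooth precompact domains. The Dirichlet Green operator of $-\Delta$ in $\Omega$ is denoted by $G_\Omega$.

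\section{The fast diffusion case}\label{fde}

Set $p=1/m$. Herrero and Pierre \cite{HP} proved uniqueness in $\R^N$ for $L^1_{\rm loc}$ data among \emph{strong} solutions, those with $u_t\in L^1_{\rm loc}$. Grillo, Muratori and Punzo \cite{GMP} extended this to complete manifolds satisfying a lower Ricci bound, which on model manifolds amounts to stochastic completeness. Under the same bound they treated nonnegative distributional solutions, provided that data and solutions are in $L^2_{\rm loc}$. Theorem \ref{T3} removes these regularity assumptions for nonnegative solutions, and replaces the curvature bound by a necessary and sufficient condition.

As observed in \cite[Section 2]{GIM}, if $W\ge0$ solves $\Delta W=W^p$, then
\begin{equation}\label{sep}
u=[(1-m)t]^{\frac1{1-m}}\,W^p
\end{equation}
solves \eqref{par} with $u_0\equiv0$. So, by Theorem \ref{T4}(i), boundedness in \cite[Theorem 1.1]{GIM} cannot be relaxed to any prescribed rate of growth in $d(\cdot,o)$, however slow. Without geodesic completeness, it is classical that stochastic completeness does not imply Theorem \ref{T3}(c): take $W=c|x|^{-2/(p-1)}$ on $\R^2\setminus\{0\}$.

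\begin{proof}[Proof of Theorem \ref{T4}(i)]
It suffices to treat $N=2$, since taking the product with $\R^{N-2}$ preserves all the required properties. We work in the unit disc $\mathbb D$, with Euclidean Laplacian $\Delta_0$ and $o=0$. Put
\[
s=1-|z|^2,\qquad \ell=1-\log s,\qquad \sigma_0=(s\ell)^{-2}.
\]
The metric $\sigma_0|dz|^2$ is complete; let $d_0$ be its distance from $o$. The function $\log\sigma_0=2(\ell-1-\log\ell)$ is subharmonic, being a convex increasing function of the subharmonic function $\ell\ge1$. The function $\kappa(|z|)=\min\{k(d_0(z)),1+\log\ell\}$ is positive, nondecreasing and unbounded.

\emph{A harmonic function.} Choose $1=c_0<c_1<\dots\to\infty$ with $c_{j+1}\le C\kappa(1-2^{-j})$. Let $K\subset\partial\mathbb D$ be a Cantor set whose $j$-th generation consists of $2^j$ arcs of length $l_j=2^{-j}/c_j$. Then $K$ has length zero. Let $\mu$ be the probability measure on $K$ giving mass $2^{-j}$ to each such arc. If $I$ is an arc with $2^{-j}\le|I|<1$, then $l_{i+1}\le|I|<l_i$ for some $i<j$, and $I$ meets at most two arcs of generation $i$. Hence $\mu(I)\le2^{1-i}\le4c_j|I|$.

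Splitting the circle into arcs of length comparable to $1-|z|$, we see that the Poisson integral of $\mu$ is at most $Cc_{j+1}$ when $2^{-j-1}\le1-|z|\le2^{-j}$. A multiple $h$ of this integral therefore satisfies $0<h\le\kappa$. It is unbounded because $\mu$ is singular, and $h=O(s)$ near each point of $\partial\mathbb D\setminus K$.

\emph{The manifold.} Take a smooth convex $\chi:(0,\infty)\to[0,\infty)$ with $\chi=0$ on $[1,\infty)$ and $\chi(r)\ge-\log r$ for small $r$. Let $M$ be $\mathbb D$ with the metric $\sigma|dz|^2$, where $\sigma=\sigma_0e^{\chi(h)}$. Since $\sigma\ge\sigma_0$ and $\log\sigma$ is subharmonic, $M$ is a Cartan--Hadamard surface and $d(\cdot,o)\ge d_0$.

We have $0\le\omega\le1$ and $\Delta_0\omega=\sigma\omega$. Averaging over the boundary of the disc $B$ with centre $z$ and radius $r=(1-|z|)/2$ gives
\[
1\ge\omega(z)\Big(1+\frac{r^2}4\inf_B\sigma\Big).
\]
Near a point of $\partial\mathbb D\setminus K$ we have $s^2\sigma\ge c/(s\ell^2)\to\infty$, so $\omega\to0$ there. The means of $\omega$ over $\{|z|=r\}$ are nondecreasing in $r$, and tend to zero as $r\to1$ by dominated convergence. Thus $\omega\equiv0$, and $M$ is stochastically complete.

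\emph{The solution.} Since $\int_0^1\sigma_0\ell^{1/2}\,r\log(1/r)\,dr<\infty$, there is a bounded radial $q\ge0$ with $-\Delta_0q=\sigma_0\ell^{1/2}$. Choose $C_p$ with $h^p\le C_p\ell^{1/2}$ and put $v=h-1-C_pq$. Where $v>0$ we have $h>1$, hence $\sigma=\sigma_0$ and $\Delta v\ge h^p$.

Solve $\Delta W_n=W_n^p$ in $\Omega_n$ with $W_n=h$ on $\partial\Omega_n$. Then $0\le W_n\le h$. Also $v\le W_n$, because $v-W_n$ is subharmonic where it is positive. A subsequence converges to a solution with $v^+\le W\le h$. It is nontrivial because $v$ is unbounded above.
\end{proof}

The second example uses convex integration with staircase laminates. This technique goes back to Faraco (see \cite{AFS}), and Colombo and Tione \cite{CT} applied it to the $p$-Laplace equation.

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
The solution will depend on one space variable $x$. Let $Q=(0,1)\times(t_1,t_2)$ with $0<t_1<t_2<T$. Write $L\varphi=(\varphi_{xx},\varphi_t)$, and $D(B)=\big|B_1-|B_2|^{p-1}B_2\big|$ for $B\in\R^2$. We look for $U\not\equiv0$ supported in $\overline Q$ with $D(LU)=0$. All infima below are over $\varphi\in C_c^\infty(Q)$.

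\emph{Patching.} Let $\mathcal F\ge0$ be continuous on $\overline Q\times\R^2$, and put $\mathcal F^\sharp(X)=\inf|Q|^{-1}\int_Q\mathcal F(X,L\varphi(Y))\,dY$. For every $\eps>0$ there is $\varphi\in C_c^\infty(Q)$ with
\begin{equation}\label{patch}
|\varphi|\le\eps,\qquad \int_Q\mathcal F(X,L\varphi(X))\,dX\le\int_Q\mathcal F^\sharp\,dX+\eps .
\end{equation}
Indeed, the infimum may be restricted to a countable family. By monotone convergence it may be restricted to a finite family $\{\varphi_i\}$, at a cost of $\eps/2$ in the integral. Tile $Q$ by $n^3$ copies of itself, shrunk by $1/n$ in $x$ and by $1/n^2$ in $t$. On each tile place a translate of $n^{-2}\varphi_i(nx,n^2t)$, with $i$ optimal at the centre of the tile. Uniform continuity gives \eqref{patch} for large $n$.

\emph{Reducing the defect.} Fix $A\in\R^2$ and $\delta>0$, and set
\[
F(B)=D(B)+\delta|B_1-A_1|,\qquad \Theta(B)=\inf\frac1{|Q|}\int_QF(B+L\varphi).
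\]
Then $0\le\Theta\le F$, and \eqref{patch} gives $\Theta(B)\le|Q|^{-1}\int_Q\Theta(B+L\varphi)$ for all $\varphi\in C^\infty_c(Q)$. Take $\varphi=n^{-2}\zeta f(nx)$ or $\varphi=n^{-1}\zeta f(nt)$, with $n$ large. Here $\zeta$ is a cut-off equal to $1$ on most of $Q$, and $f$ is smooth and periodic, with $f''$ (respectively $f'$) lying between two prescribed values and equal to one of them outside a small set. It follows that $\Theta$ is convex in each variable separately. We claim that this and $0\le\Theta\le F$ imply
\begin{equation}\label{defect}
\Theta(A)\le C_m\,\delta\,D(A).
\end{equation}
Hypotheses and conclusion are invariant under $\Theta\mapsto\lambda^{-1}\Theta(\pm(\lambda B_1,\lambda^mB_2))$, with $A$ transformed accordingly. So we may assume $|A_1|,|A_2|\le1$ and $A_1\le|A_2|^{p-1}A_2$. Since $p>1$, we can fix $c>0$ so small that
\[
\Lambda:=c^{-p}\ge2,\qquad \nu:=\frac{1+c^p}{2+c^p}\cdot\frac{1+2^{-m}c}{1+c}<\frac12 .
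\]
Put $\lambda_j=2^j\Lambda$ and $X_j=(-\lambda_j,c\lambda_j^m)$. The point $X_j$ lies between $(c^p\lambda_j,c\lambda_j^m)$, where $D=0$, and $(-\lambda_{j+1},c\lambda_j^m)$. The latter lies between $(-\lambda_{j+1},-\lambda_{j+1}^m)$, where $D=0$, and $X_{j+1}$. The resulting weight of $X_{j+1}$ is $\nu$, so
\[
\Theta(X_j)\le3\delta\lambda_j+\nu\,\Theta(X_{j+1}).
\]
As $\Theta(X_j)=O(2^j)$, iteration gives $\Theta(-\Lambda,1)=\Theta(X_0)\le C'\delta$ with $C'=3\Lambda/(1-2\nu)$. The same bound holds at $(-\Lambda,-\Lambda^m)$, hence at $(-\Lambda,A_2)$. Finally, $A$ is a convex combination of $(|A_2|^{p-1}A_2,A_2)$ and $(-\Lambda,A_2)$, the second with weight at most $D(A)$. This proves \eqref{defect} with $C_m=1+C'$.

\emph{Iteration.} Take $\delta=1/(2C_m)$ and $U_0\in C_c^\infty(Q)$ with $\|U_0\|_\infty=1$. Given $U_j$, let $d_j=\int_QD(LU_j)$ and apply \eqref{patch} to $\mathcal F(X,B)=D(LU_j(X)+B)+\delta|B_1|$. By \eqref{defect} we obtain $U_{j+1}=U_j+\varphi_j$ with
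\[
|\varphi_j|\le2^{-j-2},\qquad d_{j+1}+\delta\|(\varphi_j)_{xx}\|_1\le\tfrac12d_j+2^{-j-2}.
\]
Hence $\sum d_j<\infty$, $U_j\to U\not\equiv0$ uniformly, and $(U_j)_{xx}\to u:=U_{xx}$ in $L^1$. Since $d_j\to0$, also $(U_j)_t\to|u|^{m-1}u$ in $L^p$. Therefore $u_t=(|u|^{m-1}u)_{xx}$ in $\mathcal D'(\R^2)$. The function $u$ is supported in $\overline Q$. It is nonzero and changes sign, because $U\not\equiv0$ has compact support.
\end{proof}

\section{On the concept of solution}\label{sol}

\begin{den}\label{def}
Let $u_0\in L^1_{\rm loc}(M)$. A function $u\in L^1_{\rm loc}(M\times[0,T))$ is a solution of \eqref{par} if there is $w\in L^1_{\rm loc}(M\times[0,T))$ such that $w\in\phi(u)$ a.e.\ and
\[
\int_0^T\!\!\int_M(u\,\xi_t+w\,\Delta\xi)\,dx\,dt+\int_Mu_0\,\xi(\cdot,0)\,dx=0\qquad\forall\,\xi\in C_c^\infty(M\times[0,T)).
\]
Solutions in an open subset of $M$ are defined in the same way.
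\end{den}

Solutions of \eqref{ell} are also distributional. We always write $U(t)=\int_0^tw\,ds$. The identity above is equivalent to
\begin{equation}\label{int}
u(t)=u_0+\Delta U(t)\qquad\text{for a.e. } t.
\end{equation}
For a bounded solution, $U$ is Lipschitz in $t$ and $\Delta U(t)$ is bounded uniformly in $t$. By elliptic regularity, $U$ and $\nabla U$ are then jointly continuous.

\begin{lem}\label{comp}
Let $\phi$ be maximal monotone, and let $(u_k,w_k,u_{0,k})$ be uniformly bounded and satisfy \eqref{int} in open sets $O_k\uparrow O$. Suppose that $u_{0,k}\to u_0$ in $L^1_{\rm loc}(O)$ and that $\operatorname{dist}((u_k,w_k),\phi)\to0$ uniformly. Then a subsequence of $(u_k,w_k)$ converges weakly$^*$ to a solution $(u,w)$ in $O$, and $U_k\to U$ locally uniformly.
\end{lem}

\begin{proof}
Pass to weak$^*$ limits, which satisfy \eqref{int}. Interior $W^{2,r}$ estimates with $r>N$ and the Lipschitz bound in time give $U_k\to U$ and $\nabla U_k\to\nabla U$ locally uniformly. Mollification in time justifies the identity
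\[
u_kw_k=u_{0,k}w_k+\operatorname{div}(w_k\nabla U_k)-\tfrac12\partial_t|\nabla U_k|^2,
\]
and the same identity for the limit. Thus $u_kw_k\to uw$ in distributions. We conclude by Minty's argument. For each $(c,d)\in\phi$ we have $(u_k-c)(w_k-d)\ge-o(1)$, so $(u-c)(w-d)\ge0$ a.e. Using a countable dense subset of $\phi$ and maximality, we get $w\in\phi(u)$ a.e.
\end{proof}

\begin{pro}\label{exist}
Let $\phi$ be maximal monotone, $(\alpha,a),(\beta,b)\in\phi$ with $\alpha<\beta$, and $\alpha\le u_0\le\beta$. Let $g\in C(M\times[0,T))$ satisfy $g(0)=0$ and $a\le g_t\le b$. In each $\Omega_n$ there is a solution with $\alpha\le u_n\le\beta$ and $a\le w_n\le b$ such that $U_n(t)\in C(\overline\Omega_n)$ equals $g(t)$ on $\partial\Omega_n$. A subsequence converges, as in Lemma \ref{comp}, to a bounded solution of \eqref{par}.
\end{pro}

\begin{proof}
If $a=b$, take $u_n=u_0$ and $w_n=a$. Otherwise fix $n$ and choose:
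\begin{itemize}
\item increasing diffeomorphisms $\phi_k:[\alpha,\beta]\to[a,b]$ whose graphs lie within $1/k$ of $\phi$;
\item smooth $u_{0,k}\to u_0$ in $L^1(\Omega_n)$, with values in $[\alpha,\beta]$ and equal to $\alpha$ near $\partial\Omega_n$;
\item smooth $\gamma_k:\partial\Omega_n\times[0,T)\to[a,b]$, equal to $a$ for small $t$, with $\int_0^t\gamma_k\,ds\to g$ locally uniformly.
\end{itemize}
The uniformly parabolic problem $u_t=\Delta\phi_k(u)$, with datum $u_{0,k}$ and $\phi_k(u)=\gamma_k$ on $\partial\Omega_n$, has a classical solution with values in $[\alpha,\beta]$; see \cite{LSU}. By \eqref{int}, $\int_0^t\phi_k(u)\,ds$ differs from the harmonic extension of its boundary values by at most $(\beta-\alpha)G_{\Omega_n}1$. This bound preserves the boundary condition in the limit. Apply Lemma \ref{comp} as $k\to\infty$, and then as $n\to\infty$.
\end{proof}

\section{Proof of the main results}\label{proofs}

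We begin with the properties of the trace.

\begin{lem}\label{trace}
The map $\tr$ is linear and order preserving, it is the identity on $\mathcal H$, and $\tr1=\omega$. If $\tr f=0$, then $|f|\le\|f-\Delta f\|_\infty\,\rho$. Conversely, $|f|\le C\rho$ implies $\tr f=0$.

For fixed $\lambda\in(0,1]$, the solutions of
\begin{equation}\label{barrier}
\Delta\rho_n=\lambda\rho_n\ \text{ in }\Omega_n,\qquad \rho_n=\rho\ \text{ on }\partial\Omega_n
\end{equation}
satisfy $0\le\rho_n\le1$ and tend to zero pointwise.
\end{lem}

\begin{proof}
On bounded functions, $R_\lambda$ is the pointwise limit of the Dirichlet resolvents $R^n_\lambda$ of $\Omega_n$. Hence $\tr f$ is the limit of the solutions of $\Delta v=v$ in $\Omega_n$ with $v=f$ on $\partial\Omega_n$, which shows that $\tr$ preserves order. The other claims about $\tr$ follow from the definition and from $\tr\rho=0$. Finally $\rho\le\min\{1,R_\lambda1\}$, so comparison gives $0\le\rho_n\le\min\{1,R_\lambda1-R_\lambda^n1\}\to0$.
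\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Put $a=\phi(\alpha)$, $b=\phi(\beta)$, and extend $\phi$ by constants. Since $a(t-s)\le U(t)-U(s)\le b(t-s)$, Lemma \ref{trace} shows that $H=\tr U$ satisfies \eqref{curves}.

\emph{Surjectivity.} Given $H$ as in \eqref{curves}, let $g(t)=H(t)+at\rho$. As $\omega+\rho=1$, we have $a\le g_t\le b$. Let $U_n\to U$ be given by Proposition \ref{exist}. For fixed $t$, the function $U_n-g$ vanishes on $\partial\Omega_n$, and
\[
(1-\Delta)(U_n-g)=U_n-\Delta U_n-at
\]
is bounded in modulus by a constant $C$ independent of $n$. Since $(1-\Delta)\rho=1$, the maximum principle gives $|U_n-g|\le C\rho$. In the limit, $\tr U(t)=\tr g(t)=H(t)$.

\emph{Injectivity.} Let $u_1,u_2$ have the same trace, and set $V=U_1-U_2$. Then
\[
\Delta V=u_1-u_2,\qquad V_t=\phi(u_1)-\phi(u_2).
\]
Fix $S<T$. By Lemma \ref{trace}, $|V|\le C\rho$ in $M\times[0,S]$. Given $\eps>0$, choose $\delta\in(0,\eps)$ such that $\phi(r)-\phi(s)\le\eps$ whenever $r-s\le2\delta$. Take $\rho_n$ from \eqref{barrier} with $C\lambda\le\delta$, and put
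\[
F=V-2\eps t-C\rho_n .
\]
Where $\Delta V\le2\delta$ we have $F_t\le-\delta$, and elsewhere $\Delta F\ge\delta$. Moreover $F\le0$ on the parabolic boundary of $\Omega_n\times(0,S)$. Proposition \ref{maxp} gives $F\le0$. Letting $n\to\infty$ and then $\eps\to0$, we get $V\le0$. By symmetry $V=0$, so $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Lemma \ref{trace} gives $0\le\tr W\le b\omega$. Conversely, let $v\in\mathcal H$ with $0\le v\le b\omega$. Between the subsolution $0$ and the supersolution $b$ there is a solution $W_n$ of \eqref{ell} in $\Omega_n$ equal to $v$ on $\partial\Omega_n$. As above, $|W_n-v|\le C\rho$. So a subsequence converges to a solution with trace $v$.

If $\tr W_1=\tr W_2$, then $|W_1-W_2|\le C\rho$. Given $\eps\in(0,b)$, take $\rho_n$ with $C\lambda\le\eps\psi(\eps)$ and put
\[
F=W_1-W_2+\eps(W_1-b-1)-C\rho_n .
\]
Where $F>0$ we have $W_1>W_2+\eps$, hence $\Delta F\ge\eps\psi(\eps)-C\lambda\ge0$. Since $F<0$ on $\partial\Omega_n$, it follows that $F\le0$. Letting $n\to\infty$ and $\eps\to0$ gives $W_1\le W_2$, and equality follows by symmetry.
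\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Bounded solutions exist by Proposition \ref{exist}.

(i) Since the graph $\phi$ is closed, $u_0$ and any two bounded solutions take values in a common compact interval $[\alpha,\beta]$ of its domain. We can enlarge this interval so that $\phi(\alpha)<\phi(\beta)$. If $\omega\equiv0$, only $H\equiv0$ satisfies \eqref{curves}. Otherwise the curves $H(t)=\gamma t\omega$, $\gamma\in[\phi(\alpha),\phi(\beta)]$, are distinct and satisfy \eqref{curves}. Now apply Theorem \ref{T2}(i).

(ii) Let $M$ be parabolic, and let $u_1,u_2$ be bounded solutions with the same datum. By Theorem \ref{kato}, for a.e.\ $S$ the bounded function $Y=\int_0^S(w_1-w_2)^+dt$ satisfies $\Delta Y\ge(u_1-u_2)^+(S)\ge0$. Hence $Y$ is constant and $u_1\le u_2$. By symmetry $u_1=u_2$.

Now let $M$ be nonparabolic, with Green operator $G$, and let $\phi$ jump at $c$. Replacing $(u,w)$ by $(-u,-w)$ if necessary, we may assume that the domain of $\phi$ contains points smaller than $c$. Let $a=\min\phi(c)$, and pick $b\in\phi(c)$ with $b>a$. By maximality there is $(\alpha,a')\in\phi$ with $\alpha<c$ and $a-a'<b-a$. Take
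\[
u_0=c-f,\qquad f\in C_c^\infty(M),\quad 0\le f\le c-\alpha,\quad f\not\equiv0 .
\]
For $\gamma\in\{a,b\}$, apply Proposition \ref{exist} with the points $(\alpha,a')$, $(c,\gamma)$ and with $g=\gamma t$. We have $\Delta U_n=u_n-u_0\le f$, so $U_n\ge\gamma t-G_{\Omega_n}f$. The limit solution $(u^\gamma,w^\gamma)$ therefore satisfies
\[
u^\gamma\le c,\qquad a'\le w^\gamma\le\gamma,\qquad \gamma t-Gf\le U^\gamma(t)\le\gamma t .
\]
Suppose that $u^a=u^b=:u$. Then $v=U^b(t)-U^a(t)-(b-a)t$ is harmonic and $|v|\le Gf$. The maximum principle gives $|v|\le Gf-G_{\Omega_n}f\to0$. Thus $w^b-w^a=b-a$ a.e. But where $u<c$, both $w^a$ and $w^b$ lie in $[a',a]$, an interval shorter than $b-a$. Hence $u=c$ a.e., and letting $t\to0$ in \eqref{int} gives $u_0=c$. This contradicts $f\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from \eqref{sep}.

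For (c)$\Rightarrow$(a) we integrate in time, as in \cite{GIM,GMP}. Suppose that $u_1\ne u_2$ are nonnegative solutions with the same datum. After exchanging them if necessary, there is $\tau<T$ such that
\[
Z=\int_0^\tau(\tau-t)(w_1-w_2)^+dt\not\equiv0 .
\]
Integrate the inequality of Theorem \ref{kato} over $S\in(0,\tau)$. Since $(w_1-w_2)^+\le[(u_1-u_2)^+]^m$, H\"older's inequality gives
\begin{equation}\label{Z}
\Delta Z\ge\int_0^\tau(u_1-u_2)^+dt\ge\tau^{1-2p}Z^p .
\end{equation}
A positive multiple $\underline W$ of $Z$ thus satisfies $\Delta\underline W\ge\underline W^p$. It is subharmonic, hence locally bounded. Solve $\Delta W_n=W_n^p$ in $\Omega_n$ with boundary value $1+\|\underline W\|_{L^\infty(\Omega_n)}$. By \eqref{ekato}, $(\underline W-W_n)^+$ is subharmonic in $\Omega_n$. It vanishes near $\partial\Omega_n$, so $W_n\ge\underline W$.

Let $\zeta\in C_c^\infty(M)$ be nonnegative and let $r=2p/(p-1)$. For large $n$,
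\[
\int W_n^p\zeta^r=\int W_n\Delta\zeta^r\le C\int W_n\zeta^{r-2}\le C\Big(\int W_n^p\zeta^r\Big)^{1/p}.
\]
So the subharmonic functions $W_n$ are bounded in $L^p_{\rm loc}$, hence locally uniformly bounded. A subsequence converges to a solution $W\ge\underline W$ in $M$, contradicting (c).
\end{proof}

\begin{oss}\rm
Stochastic completeness does suffice for arbitrary nonnegative $L^1_{\rm loc}$ data if one compares only nonnegative solutions for which $w_1-w_2$ is bounded. This holds for every uniformly continuous $\phi$, and so for the whole class considered in \cite{GIM}. Indeed, $(w_1-w_2)^+\le\eps+C_\eps(u_1-u_2)^+$. By the first inequality in \eqref{Z}, the bounded function $v=Z-\eps\tau^2$ satisfies $\Delta v\ge v/(\tau C_\eps)$. Hence $v\le0$ for every $\eps>0$, so $Z=0$ and $u_1\le u_2$.
\end{oss}

\appendix

\section{Local comparison principles}\label{appA}

\begin{pro}\label{maxp}
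Let $\Omega$ be a smooth precompact domain, and let $F\in C(\overline\Omega\times[0,S])$ have bounded $F_t$, $\nabla F$ and $\Delta F$. Suppose that, for some $\delta>0$, at almost every point either $F_t\le-\delta$ or $\Delta F\ge\delta$. If $F\le0$ on the parabolic boundary, then $F\le0$.
\end{pro}

\begin{proof}
Let $L$ bound $|F_t|$ and $|\Delta F|$. Put $c=L/\delta$ where $\Delta F\ge\delta$, and $c=\delta/L$ elsewhere. Then $F_t\le c\,\Delta F$. Take smooth $c_k\to c$ a.e., lying between two fixed positive constants. Let $v_k$ vanish on the parabolic boundary and solve
\[
(v_k)_t-c_k\Delta v_k=L|c-c_k| .
\]
The maximum principle for smooth coefficients gives $F\le v_k$. Multiplying the equation by $-\Delta v_k$ gives $\sup_t\|\nabla v_k(t)\|_2\le C\|c-c_k\|_2\to0$.
\end{proof}

We shall use three standard elliptic facts. The first is Kato's inequality \cite{Br,PVV}:
\begin{equation}\label{ekato}
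v,f\in L^1_{\rm loc},\quad \Delta v\ge f\qquad\Longrightarrow\qquad \Delta v^+\ge f\,1_{\{v>0\}}.
\end{equation}
Second, if $v,\Delta v\in L^1_{\rm loc}$, then $v\in W^{1,1}_{\rm loc}$ and its truncations belong to $H^1_{\rm loc}$. Moreover, for $\theta\in C^2(\R)$ with $\theta'$ compactly supported,
\begin{equation}\label{chain}
\Delta\theta(v)=\theta'(v)\Delta v+\theta''(v)|\nabla v|^2\in L^1_{\rm loc}.
\end{equation}
Third, if $0\le f\in L^1(\Omega)$ and $P=G_\Omega f$, then
\begin{equation}\label{trunc}
\int_{\{P\le k\}}|\nabla P|^2\le\int_\Omega\min\{P,k\}\,f .
\end{equation}
The last two facts belong to the theory of renormalized solutions with $L^1$ data \cite{B6,DMOP}. The local statement follows by multiplying $v$ by a cut-off.

\begin{thm}[Kato inequality for distributional solutions]\label{kato}
Let $\phi\in\mathfrak M$, and let $(u_i,w_i)$, $i=1,2$, be solutions of \eqref{par} with data $u_{0,i}\in L^1_{\rm loc}(M)$. Assume that $u_i$ and $w_i$ are bounded below on compact subsets of $M\times[0,T)$. Then, for a.e.\ $S\in(0,T)$,
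\[
(u_1-u_2)^+(S)\le(u_{0,1}-u_{0,2})^++\Delta\int_0^S(w_1-w_2)^+dt\qquad\text{in }\mathcal D'(M).
\]
\end{thm}

The proof is a time-discrete form of the classical duality method (see \cite[Chapter 6]{V}), which normally requires $L^2_{\rm loc}$ solutions. In place of that assumption we show that $u_iw_i$ is integrable on the sets where the potential of the data is bounded. Potentials were used for uniqueness by Pierre \cite{Pi}, and the gluing in Step 1 imitates the Chern--Levine--Nirenberg estimates of pluripotential theory.

\begin{proof}
Let $S$ be a Lebesgue point of both maps $t\mapsto u_i(t)\in L^1_{\rm loc}(M)$. Fix a nonnegative $\zeta\in C_c^\infty(M)$ and smooth domains with $\operatorname{supp}\zeta\subset\Omega\Subset\Omega'\Subset M$. In $\Omega'\times(0,S)$, the pairs $(u_i,w_i)$ take values in a closed subset of $\phi$ that is bounded below, and such a set has a least element. After a translation we may therefore assume that $(0,0)\in\phi$ and that $u_i,w_i\ge0$ there. Then $u_{0,i}\ge0$ in $\Omega'$, by \eqref{int}.

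Let $P_i=G_{\Omega'}u_{0,i}$ and $P=P_1+P_2$. The function $U_i(S)-P_i$ is subharmonic in $\Omega'$, so for some $C_0>0$
\begin{equation}\label{UP}
0\le U_i(t)\le U_i(S)\le P_i+C_0\qquad\text{in }\Omega,\quad 0\le t\le S.
\end{equation}
Fix $k\ge C_0$ and put
\[
E=\operatorname{supp}\zeta\cap\{P\le2k\},\qquad z=u_1-u_2,\qquad y=w_1-w_2 .
\]
Monotonicity of $\phi$ gives $zy\ge0$.

Let $\tau=S/n$ and $I_j=((j-1)\tau,j\tau)$. For $f$ extended by zero to negative times, define step functions by
\[
\mathsf A_nf=\frac1\tau\int_{I_j}f\,dt,\qquad \mathsf B_nf=\frac1{\tau^2}\int_{I_j}\int_{t-\tau}^tf\,ds\,dt\qquad\text{on } I_j .
\]
Both converge to $f$ in $L^1(\Omega\times(0,S))$ whenever $f$ is integrable. Let $u_i^j,U_i^j,w_i^j$ be the values of $\mathsf A_nu_i,\mathsf A_nU_i,\mathsf B_nw_i$ on $I_j$. Set $u_i^0=u_{0,i}$ and $U_i^0=0$, and put $z^j=u_1^j-u_2^j$, $y^j=w_1^j-w_2^j$. Then
\begin{equation}\label{disc}
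u_i^j=u_{0,i}+\Delta U_i^j,\qquad U_i^j-U_i^{j-1}=\tau w_i^j,\qquad z^j-z^{j-1}=\tau\Delta y^j .
\end{equation}

\emph{Step 1: integrability of the products.} Fix $i$ and let $Q^j=C_0+P_i-U_i^j$. In $\Omega$ we have $Q^j\ge0$, $-\Delta Q^j=u_i^j$ and $Q^{j-1}-Q^j=\tau w_i^j$. Let $\Gamma$ be a multiple of $G_\Omega1$ exceeding $C_0+2k$ on $\operatorname{supp}\zeta$. The functions $Z^j=\min\{Q^j,\Gamma\}$ belong to $H^1_0(\Omega)$ and are nonincreasing in $j$. On $E$ we have $Z^j=Q^j<\Gamma$. Applying \eqref{ekato} to $\Gamma-Q^j$ gives $-\Delta Z^j\ge u_i^j1_E$. Testing with $Z^{j-1}-Z^j$, we obtain
\[
\tau\int_Eu_i^jw_i^j\le\int_\Omega\langle\nabla Z^j,\nabla(Z^{j-1}-Z^j)\rangle\le\tfrac12\|\nabla Z^{j-1}\|_2^2-\tfrac12\|\nabla Z^j\|_2^2 .
\]
Sum over $j$. As $Z^0$ does not depend on $n$, Fatou's lemma yields $u_iw_i\in L^1(E\times(0,S))$.

Write $\phi=\partial\Phi$ with $\Phi$ convex, lower semicontinuous and $\Phi(0)=0$. Both $\Phi$ and its conjugate $\Phi^*$ are nonnegative and vanish at $0$, and $\Phi(u_i)+\Phi^*(w_i)=u_iw_i$. So both terms are integrable over $E\times(0,S)$. For $i,l\in\{1,2\}$, the inequalities of Young and Jensen give
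\[
0\le(\mathsf A_nu_i)(\mathsf B_nw_l)\le\mathsf A_n\big(\Phi(u_i)\big)+\mathsf B_n\big(\Phi^*(w_l)\big).
\]
The right-hand side converges in $L^1(E\times(0,S))$. By Vitali's theorem, $(\mathsf A_nz)(\mathsf B_ny)\to zy$ in that space. Consequently
\begin{equation}\label{en}
e_n:=\tau\sum_{j=1}^n\int_E(z^jy^j)^-\longrightarrow0 .
\end{equation}

\emph{Step 2: the dual problem.} Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\eta=\zeta\,\theta(P/k)$. By \eqref{chain}, $\eta\in H_0^1(\Omega)\cap L^\infty$ and $\Delta\eta\in L^1$, and both functions vanish outside $E$. Fix smooth functions $\chi_0$ on $\overline\Omega$ and $\chi$ on $\overline\Omega\times[0,S]$, with values in $[0,1]$. For $\delta,\eps\in(0,1)$, define the integrable functions
\[
b_j=\frac{|z^j|+\delta}{|y^j|+\delta}\,1_E,\qquad q=\frac{(\Delta\eta)^+}{\eta+\eps},\qquad g_j=\chi(\cdot,j\tau)\,(\Delta\eta)^- .
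\]
Starting from $\xi_{n+1}=\chi_0\eta$, we solve for $j=n,\dots,1$
\begin{equation}\label{dual}
-\Delta\xi_j+q\,\xi_j+\frac{b_j}\tau(\xi_j-\xi_{j+1})=g_j,\qquad \xi_j\in H_0^1(\Omega),\qquad 0\le\xi_j\le\eta+\eps .
\end{equation}
This is possible because, inductively, $0$ is a subsolution and $\eta+\eps$ is a supersolution. In detail, truncate the source $g_j+b_j\xi_{j+1}/\tau$ and apply the Lax--Milgram theorem in $H^1_0\cap L^2((q+b_j)\,dx)$. The weak maximum principle gives the two bounds. These give an $H^1_0$ bound, which allows the truncation to be removed.

Test \eqref{dual} with $\xi_j-\xi_{j+1}$ and sum over $j$. We get
\begin{equation}\label{energy}
\frac1\tau\sum_j\int b_j(\xi_j-\xi_{j+1})^2\le\frac12\int\big(|\nabla\xi_{n+1}|^2+q\,\xi_{n+1}^2\big)+\sum_j\int g_j(\xi_j-\xi_{j+1})\le C_1,
\end{equation}
with $C_1$ independent of $n,\delta,\eps$. Indeed $q\eta^2\le\eta(\Delta\eta)^+$, and summation by parts bounds the last sum by $(1+S\|\chi_t\|_\infty)(1+\|\eta\|_\infty)\|\Delta\eta\|_1$.

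Now let $\eps\to0$, with $n$ and $\delta$ fixed. The $\xi_j$ are bounded in $H^1_0$, and $0\le q\xi_j\le(\Delta\eta)^+$. Along a subsequence, $\xi_j$ converges a.e.\ and $q\xi_j$ converges weakly in $L^1$ to some $r_j$. The limits, still called $\xi_j$, obey the bound $C_1$ in \eqref{energy} and satisfy
\[
0\le\xi_j\le\eta,\qquad 0\le r_j\le(\Delta\eta)^+,\qquad \Delta\xi_j=r_j-g_j+\frac{b_j}\tau(\xi_j-\xi_{j+1}).
\]
In particular $\xi_j$ and $\Delta\xi_j$ vanish outside $E$.

\emph{Step 3: duality.} By \eqref{UP} and \eqref{disc}, $y^j$ is bounded on $E$. Choose $\vartheta\in C^2(\R)$ with $\vartheta'$ compactly supported and $\vartheta(s)=s$ for $|s|\le1+\|y^j\|_{L^\infty(E)}$. By \eqref{chain}, $\vartheta(y^j)=y^j$ and $\Delta\vartheta(y^j)=\Delta y^j$ on $E$. Both $\xi_j$ and $\vartheta(y^j)$ are bounded $H^1$ functions with integrable Laplacian, so
\[
\int\xi_j\Delta y^j=-\int\langle\nabla\xi_j,\nabla\vartheta(y^j)\rangle=\int y^j\Delta\xi_j .
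\]
Together with \eqref{disc}, this gives
\[
\int z^n\xi_{n+1}-\int z^0\xi_1=\sum_j\int_E(z^j-b_jy^j)(\xi_{j+1}-\xi_j)+\tau\sum_j\int_Ey^j(r_j-g_j).
\]
On $E$ we have
\[
\frac{(z^j-b_jy^j)^2}{b_j}\le2(|z^j|+\delta)(|y^j|+\delta)-2z^jy^j,
\]
and the right-hand side decreases to $4(z^jy^j)^-$ as $\delta\to0$. Apply the Cauchy--Schwarz inequality and \eqref{energy} to the first sum, and use the bounds on $\xi_1$ and $r_j$. Letting $\delta\to0$, we find
\[
\int z^n\chi_0\eta\le\int(z^0)^+\eta+\tau\sum_j\int\big[(y^j)^+(\Delta\eta)^+-y^j\chi(\cdot,j\tau)(\Delta\eta)^-\big]+2\sqrt{C_1e_n}.
\]
By \eqref{UP}, $y\,\Delta\eta\in L^1(\Omega\times(0,S))$. So we may let $n\to\infty$, using \eqref{en} and $z^n\to z(S)$ in $L^1(\Omega)$. Then let $\chi_0\to1_{\{z(S)>0\}}$ and $\chi\to1_{\{y>0\}}$ a.e. With $Y=\int_0^Sy^+dt$, the result is
\begin{equation}\label{almost}
\int z^+(S)\,\eta\le\int(u_{0,1}-u_{0,2})^+\eta+\int Y\Delta\eta .
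\end{equation}

\emph{Step 4: the limit $k\to\infty$.} Put $f=u_{0,1}+u_{0,2}$. The function $\Delta\eta-\theta(P/k)\Delta\zeta$ vanishes outside $\operatorname{supp}\zeta\cap\{k\le P\le2k\}$, and on that set $Y\le3k$ by \eqref{UP}. Hence \eqref{chain} and \eqref{trunc} give
\[
\int Y\,|\Delta\eta-\theta(P/k)\Delta\zeta|\le C\int_{\Omega\cap\{P\ge k\}}(|\nabla P|+f)+C\int_{\Omega'}\min\{P/k,2\}\,f\longrightarrow0 .
\]
Since $\theta(P/k)\to1$ a.e., inequality \eqref{almost} holds in the limit with $\zeta$ in place of $\eta$.
\end{proof}

\section{A volume condition for uniqueness}\label{appB}

Any criterion for Theorem \ref{T3}(c) now gives uniqueness in $L^1_{\rm loc}$. Known ones, on complete manifolds, include the Ricci bound of \cite{GMP} and the condition $\liminf_{r\to\infty}r^{-2}\log V(r)<\infty$ (see \cite{PRS}). Here $V(r)$ is the volume of the geodesic ball $B_r$ about a fixed point. Grigor'yan's weaker volume test for stochastic completeness also suffices. We prove this by adapting the argument of \cite[Theorem 9.2]{Gr}.

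\begin{cor}\label{vol}
Let $M$ be geodesically complete, with
\[
\int_1^\infty\frac{r\,dr}{\log(2+V(r))}=\infty .
\]
Then, for every $m\in(0,1)$ and every nonnegative $u_0\in L^1_{\rm loc}(M)$, the equation $u_t=\Delta u^m$ has at most one nonnegative distributional solution with datum $u_0$.
\end{cor}

\begin{proof}
Let $W\ge0$ solve $\Delta W=W^p$. It is locally bounded, hence $C^2$. Let $\zeta$ be a Lipschitz cut-off and $s=2(p+1)/(p-1)$. Testing with $W\zeta^s$ and using Young's inequality gives $\int W^{p+1}\zeta^s\le C\int|\nabla\zeta|^s$. Hence $\int_{B_r}W^2\le CV(2r)$ for $r\ge1$.

Put $\theta(t)=((p-1)t)^{-1/(p-1)}$ and $v=(W-\theta(t))^+$. On each compact set, $v$ vanishes for small $t$. Where $v>0$ we have $v_t=\theta^p\le\Delta W$. Integration by parts then shows that, whenever $\xi_t+|\nabla\xi|^2\le0$,
\[
\frac d{dt}\int v^2\zeta^2e^\xi\le4\int v^2|\nabla\zeta|^2e^\xi .
\]
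Let $0<\delta\le t_0$, and take $\xi=-d(x,B_r)^2/(4(t_0+\delta-t))$ on $[t_0-\delta,t_0]$. Choose $\zeta=1$ in $B_{2r}$ and $\zeta=0$ outside $B_{4r}$, with $|\nabla\zeta|\le1/(2r)$. We obtain
\[
\int_{B_r}v^2(t_0)\le\int_{B_{4r}}v^2(t_0-\delta)+\frac{C\delta}{r^2}\,e^{-r^2/(8\delta)}\,V(8r).
\]
The last term is at most $C\delta/r^2$ if $\delta\le r^2/(8\log(2+V(8r)))$. Iterate with the radii $4^jr$. By hypothesis the permitted time steps have infinite sum, so time $0$ is reached after finitely many steps. Thus $\int_{B_r}v^2(t_0)\le Ct_0/r^2$. Letting $r\to\infty$ gives $W\le\theta(t_0)$ for every $t_0>0$, so $W\equiv0$. The conclusion follows from Theorem \ref{T3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco, L. Sz\'ekelyhidi Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

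\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J.L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (4) 22 (1995), 241--273.

\bibitem{BHSW} D. Bianchi, B. Hua, A.G. Setti, R.K. Wojciechowski, \emph{Nonlinear parabolic characterizations of stochastic completeness at infinity on weighted graphs}, arXiv:2608.11931.

\bibitem{Br} H. Brezis, \emph{Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim. 12 (1984), 271--282.

\bibitem{CT} M. Colombo, R. Tione, \emph{Non-classical solutions of the $p$-Laplace equation}, arXiv:2201.07484.

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina, A. Prignet, \emph{Renormalized solutions of elliptic equations with general measure data}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (4) 28 (1999), 741--808.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

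\bibitem{GIM} G. Grillo, K. Ishige, M. Muratori, \emph{Nonlinear characterizations of stochastic completeness}, J. Math. Pures Appl. 139 (2020), 63--82; arXiv:1806.03105.

\bibitem{GIMP} G. Grillo, K. Ishige, M. Muratori, F. Punzo, \emph{A general nonlinear characterization of stochastic incompleteness}, arXiv:2301.07942.

\bibitem{GMP0} G. Grillo, M. Muratori, F. Punzo, \emph{Conditions at infinity for the inhomogeneous filtration equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 413--428.

\bibitem{GMP} G. Grillo, M. Muratori, F. Punzo, \emph{Fast diffusion on noncompact manifolds: well-posedness theory and connections with semilinear elliptic equations}, Trans. Amer. Math. Soc. 374 (2021), 6367--6396; arXiv:2003.12446.

\bibitem{HP} M.A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

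\bibitem{Pi} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{PRS} S. Pigola, M. Rigoli, A.G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. 174 (2005), no.~822.

\bibitem{PVV} S. Pigola, D. Valtorta, G. Veronelli, \emph{Approximation, regularity and positivity preservation on Riemannian manifolds}, Nonlinear Anal. (2024).

\bibitem{SZ} M. Schmidt, I. Zimmermann, \emph{A non-linear characterization of stochastic completeness of graphs}, arXiv:2403.15125.

\bibitem{V} J.L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
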